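\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\wl}{\wedge_{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{tthm}{Theorem}
\newtheorem{cor}[tthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\begin{document}
\title{Sharp discrete product structure at hard shocks in ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the asymmetric simple exclusion process (ASEP) on $\Z$ when two rarefaction fans collide at the origin. We show that the entire configuration at time $t$ is close in total variation to two independent step ASEPs glued together by an independent random partition. If the density jumps from $\rho/2$ to $1-\rho/2$, where $\rho\ge t^{-1/2}$ is small, the error is of exact order $\rho^{2}$. It therefore vanishes at every hard shock, however many particles have entered it. At the time when the fans first touch it is of exact order $1/t$.
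\end{abstract}
\maketitle

\section{Introduction}
In the asymmetric simple exclusion process (ASEP) on $\Z$, every particle tries to jump one step to the right at rate $p$ and one step to the left at rate $q=1-p$. Jumps onto occupied sites are suppressed. We fix $p\in(1/2,1)$ and put $\gamma=p-q$ and $\tau=q/p$. The case $p=1$ is known as TASEP.

For an integer $L\ge1$, we start the particles from
\begin{equation}\label{IC}
x_n(0)=\begin{cases}-n-L&\text{for }n\ge1,\\ -n&\text{for }-L\le n\le0.\end{cases}
\end{equation}
The macroscopic density follows the Burgers equation, and each of the two blocks opens into a rarefaction fan. The fans reach the origin at time $L/\gamma$. At a later time $t$ they are separated by a shock, across which the density jumps from $\frac12(1-\frac L{\gamma t})$ to $\frac12(1+\frac L{\gamma t})$. We set
\[
\rho=\max\Big\{t^{-1/2},\,1-\frac{L}{\gamma t}\Big\}
\]
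and call the shock hard if $\rho\to0$. For $L\le\gamma t$, the number of particles that have entered the shock from the left is of order $\rho^2t$. At a hard shock it can thus be anything from $O(1)$ to $o(t)$.

Shocks created by Bernoulli initial data have Gaussian fluctuations \cite{FF}. For deterministic data, Ferrari and Nejjar \cite{FN} found products of Tracy--Widom laws in TASEP; see also \cite{BF}. For $p<1$, Nejjar \cite{N1} treated \eqref{IC} with $L=\lfloor\gamma t\rfloor$. He proved that $x_M(t)$ has a cutoff on the scale $t^{1/2}$, and that inside the shock
\begin{equation}\label{old}
\limsup_{t\to\infty}\Pb(x_M(t)\ge-R)\le F_{M,p}(0)F_{M-R,p}(0),
\end{equation}
with equality in TASEP. The functions $F_{n,p}$ are recalled in \eqref{TW}.

He later obtained $F_{\mathrm{GUE}}\times F_{\mathrm{GUE}}$ limits, in an iterated limit and for labels $t^{a}$ with $a<3/7$ \cite{N2}, as well as the fluctuations of the second class particle \cite{N3}. The closest result to ours is in \cite{N4}. It concerns $L=\gamma(t-u\sqrt t)$ with $u$ fixed, and says that the configuration near the origin converges weakly to a mixture of blocking measures, with weights of product form. These limit theorems come without a rate, and those which resolve single sites require that only $O(1)$ particles have entered the shock.

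We describe the labelled configuration on all of $\Z$, in total variation, at every hard shock, and we determine the order of the error. We work with the height function $h_t(y)=\max\{n:x_n(t)\ge y\}$, where $\max\emptyset$ is the smallest label minus one. The occupation variables are $\eta_t(y)=h_t(y)-h_t(y+1)$. As in \cite{N1}, let $A$ and $B$ be the step ASEPs started from
\[
x^A_n(0)=-n-L\quad(n\ge1),\qquad x_n^B(0)=-n\quad(n\ge-L).
\]
Under the basic coupling, $h_t\le\min\{h^A_t,h^B_t\}$, with equality in TASEP. For $p<1$ we replace the minimum by the following operation.

\begin{defin}
Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a random partition with law proportional to $\tau^{|\lambda|}$. Let $d_\lambda(k)$ be the number of its boxes $(i,j)$, $1\le j\le\lambda_i$, with $i-j=k$. For $a,b\in\Z$ put
\[
a\wl b=\min\{a,b\}-d_\lambda(a-b).
\]
With $\hat h^A,\hat h^B,\lambda$ independent, and $\hat h^A,\hat h^B$ distributed as $h^A,h^B$, define
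\[
\hat h_t(y)=\hat h^A_t(y)\wl\hat h^B_t(y),\qquad y\in\Z.
\]
\end{defin}

Our main result compares the laws of $h_t$ and $\hat h_t$ as functions on $\Z$.

\begin{tthm}\label{main}
There are constants $c,C,\rho_0>0$, depending only on $p$, such that for all $L\ge1$ and $t\ge1$,
\begin{equation}\label{upper}
\dTV(h_t,\hat h_t)\le C\rho^2.
\end{equation}
If $L\le\gamma t$ and $\rho\le\rho_0$, then also
\begin{equation}\label{lower}
\dTV(h_t,\hat h_t)\ge c\rho^2.
\end{equation}
\end{tthm}

For the initial data of \cite{N1}, the distance is thus of exact order $1/t$. In the range $(1-\rho_0)\gamma t\le L\le\gamma t$, it tends to zero if and only if the shock is hard. We do not prove a lower bound for $\rho>\rho_0$.

To spell out the consequence for one particle, let $N_t(x)$ be the number of particles in $[x,\infty)$ for ASEP started from $\one_{\Z_{<0}}$. Tracy and Widom \cite[Theorem 2]{TW} showed that for $n\ge1$ and real $u$ the limit
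\begin{equation}\label{TW}
F_{n,p}(u)=\lim_{t\to\infty}\Pb\big(N_t(\gamma(t-u\sqrt t))\ge n\big)
\end{equation}
exists, and gave a Fredholm determinant formula for it. We set $F_{n,p}=1$ for $n\le0$, and
\[
\pi_i(k)=\tau^{ik}\,\frac{\prod_{j\ge i}(1-\tau^j)}{\prod_{j=1}^k(1-\tau^j)},\qquad i\ge1,\ k\ge0.
\]

\begin{cor}\label{tagged}
For all $L,t,M\ge1$ and $R\in\Z$, the probability $\Pb(x_M(t)\ge-R)$ differs by at most $C\rho^2$ from
\begin{equation}\label{finite}
\sum_{i\ge1}\sum_{k\ge0}\pi_i(k)\,\Pb\big(N_t(L-R)=M+i-1\big)\,\Pb\big(N_t(L+R+1)\ge M-R+k\big).
\end{equation}
If $L=\lfloor\gamma(t-u\sqrt t)\rfloor$ and $u,M,R$ are fixed, it converges as $t\to\infty$ to
\begin{equation}\label{limit}
\sum_{i\ge1}\sum_{k\ge0}\pi_i(k)\big(F_{M+i-1,p}(u)-F_{M+i,p}(u)\big)F_{M-R+k,p}(u).
\end{equation}
In particular, \eqref{old} is strict whenever its right side is nonzero.
\end{cor}

Formula \eqref{finite} covers both scales considered in \cite{N1}, since $R$ may be of order $t^{1/2}$. The limit \eqref{limit} is a labelled form of the mixture found in \cite{N4}.

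The proof has two steps. We first show that $h_t$ is exponentially close in law to $h^A_t\wl h^B_t$, where $A$ and $B$ use the same clocks. We then interpolate between common and independent clocks. The two differ only when a particle of $A$ meets a hole of $B$. Such a meeting remains visible only if it takes place near the shock and shortly before time $t$, which has probability of order $\rho^2$.

The location of the shock is random, so we need local estimates for step ASEP. These come from the following identity. For integers $x,j\ge0$ let
\[
\psi^x_j(w)=(-1)^j\sqrt{j!/(j+x)!}\;\mathsf L^{x}_j(w)\,w^{x/2}e^{-w/2}
\]
be the orthonormal Laguerre functions on $(0,\infty)$.

\begin{tthm}[Borodin and Olshanski {\cite[Theorem 10.2]{BO}}]\label{BO}
Let $x\in\Z_{\ge0}$ and $s,\zeta>0$. Let $\mathcal Z$ be the determinantal point process on $\Z_{\ge0}$ with kernel $\mathsf K_x(i,j)=\int_{\gamma s}^\infty\psi^x_i(w)\psi^x_j(w)\,\dx w$. Then\footnote{In the introduction of the arXiv version of \cite{BO} the first product starts at $i=1$. The case $s=0$ shows that it starts at $i=0$.}
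\[
\E\prod_{i\ge0}\frac1{1+\zeta\tau^{N_s(x)+i}}=\E\prod_{j\in\mathcal Z}\frac1{1+\zeta\tau^j}.
\]
\end{tthm}

\section{Preparatory results}
The constants $c,C>0$ depend only on $p$ and may change from line to line.

Each $y\in\Z$ carries two Poisson clocks. The first has rate $p$ and raises $h(y)$ by one if $(\eta(y-1),\eta(y))=(1,0)$. The second has rate $q$ and lowers $h(y)$ by one if this pair is $(0,1)$. In the basic coupling all processes use the same clocks. This preserves the order of height functions and the order of configurations. Exchanging particles with holes and reflecting the lattice shows that, as processes,
\begin{equation}\label{sym}
h^A_s(y)\overset d=N_s(L+y),\qquad h_s^B(y)+y\overset d=N_s(L+1-y).
\end{equation}

Let $S$ be a random walk from $0$ with rate $p$ to the right and rate $q$ to the left. Checking the four values of $(\eta(y-1),\eta(y))$ shows that the generator maps $\tau^{h(y)}$ to $p\tau^{h(y-1)}+q\tau^{h(y+1)}-\tau^{h(y)}$. This gives G\"artner's identity \cite{G}, valid for any initial height function:
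\begin{equation}\label{CH}
\E\,\tau^{h_s(y)}=\E\,\tau^{h_0(y-S_s)}.
\end{equation}
For step initial data it implies
\begin{equation}\label{front}
(1-\tau)\Pb(N_s(x)\ge1)\le\Pb(S_s>x).
\end{equation}

The differences $\lambda_i-\lambda_{i+1}$ are independent and geometric with parameters $\tau^i$. Hence $|\lambda|$ has an exponential moment, and Euler's identity gives $\Pb(\lambda_i=k)=\pi_i(k)$. Note that $d_\lambda(k)=0$ for $|k|\ge|\lambda|$.

Let $\omega_\lambda$ be the configuration with particles at $i-1-\lambda_i$, $i\ge1$. Its law is a blocking measure, and it is reversible for the dynamics across each single bond. Since $\omega_\lambda$ has $k_++d_\lambda(k)$ particles in $(-\infty,k)$,
\begin{equation}\label{wedge}
a\wl b=a-\sum_{j<a-b}\omega_\lambda(j).
\end{equation}
Thus $\wl$ is nondecreasing in both arguments and commutes with common shifts. It therefore maps pairs of height functions to height functions.

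The first proposition rests on the fact that a blocking measure on the labels of second class particles is preserved in time. This idea goes back to \cite{FKS}; see also \cite{BS} and \cite[Proposition 3.1]{BB}. The use of \eqref{CH} to bound a coupling time is as in \cite{LL}.

\begin{prop}\label{glue}
Let $h^A,h^B$ be in the basic coupling and let $\lambda$ be independent of them. Then $\dTV(h_t,\,h^A_t\wl h^B_t)\le Ce^{-c\min\{L,t\}}$.
\end{prop}

\begin{proof}
We have $\eta^A_s\le\eta^B_s$, with $2L+1$ discrepancies. Number them $-L,\dots,L$ from left to right. Those in $(-\infty,y)$ are the ones with number less than $h_s^A(y)-h_s^B(y)$.

Let $\mu_L$ be the law of $\lambda$ conditioned on $\omega_\lambda=\one_{\Z_{\ge0}}$ outside $[-L,L]$. It is within $Ce^{-cL}$ of the law of $\lambda$. Sample $\lambda^0$ from $\mu_L$, and start an ASEP $h'$ from $h^A_0\wedge_{\lambda^0}h^B_0$ in the basic coupling. Then $\eta^A_s\le\eta'_s\le\eta^B_s$. Define $\lambda^s$ by letting $\omega_{\lambda^s}(j)$, $|j|\le L$, be the value of $\eta'_s$ at discrepancy $j$. By \eqref{wedge}, $h'_s=h^A_s\wedge_{\lambda^s}h^B_s$.

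A clock on a bond joining two discrepancies leaves $(\eta^A,\eta^B)$ unchanged. It acts on $\omega_{\lambda^s}$ by the dynamics across one bond, which preserves $\mu_L$. All other clocks leave $\lambda^s$ unchanged. So $\lambda^s$ has law $\mu_L$ and is independent of $(h^A_s,h^B_s)$. It remains to show that $\Pb(h'_s\ne h_s)\le Ce^{-cs}$ for $s=\min\{t,L/4\}$.

We have $h'\le h\le\min\{h^A,h^B\}$. Put $u_s(y)=\E[\tau^{h'_s(y)}-\tau^{h_s(y)}]$. Then $u_0$ vanishes outside $[-L,L]$. The formula for $\pi_i(k)$ gives $\Pb(d_{\lambda^0}(y)\ge j)\le C\tau^{j(j+|y|)}$, so for $|y|\le L$
\[
u_0(y)=\tau^{-y_+}\E\big[\tau^{-d_{\lambda^0}(y)}-1\big]\le C\tau^{|y|-y_+}\le C\tau^{-y/2}.
\]
By \eqref{CH}, $u_s(y)\le C\tau^{-y/2}e^{-(1-2\sqrt{pq})s}$.

Outside an event of probability $Ce^{-cL}$, at time $s$ all particles of $A$ are to the left of $-L/2$, all holes of $B$ are to the right of $L/2$, and $|\lambda^s|\le\lfloor L/2\rfloor$. Then $h'_s=\min\{h_s^A,h_s^B\}=h_s$ for $|y|>L/2$. For $|y|\le L/2$ we have $h_s(y)\le-y_+$, so $h'_s(y)\neq h_s(y)$ forces $\tau^{h'_s(y)}-\tau^{h_s(y)}\ge c\tau^{-y_+}$. By Markov's inequality this has probability at most $C\tau^{|y|/2}e^{-cs}$. Summing over $y$ finishes the proof.
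\end{proof}

We turn to step ASEP. Given a time $s\ge1$ and an integer $x\ge0$, put
\[
T=\gamma s,\qquad m=m_s(x)=\frac{(T-x)_+^2}{4T},\qquad\sigma=\sigma_s(x)=(1+m)^{1/3}.
\]
The function $m_s(x)$ is nondecreasing in $s$, and it is $\frac14$-Lipschitz in $x$ for $x\ge T/2$.

\begin{lem}\label{laplace}
For $0<\eps\le1$ let $\Lambda(\eps)=\sum_{j\ge0}e^{-\eps(j-m)}\psi^x_j(T)^2$. Then
\[
\Lambda(\eps)\le C(\eps T)^{-1/2}e^{m\eps^3}.
\]
If $T$ is large and $\frac{199}{200}T\le x\le T$, then $\Lambda(\eps)\ge c(\eps T)^{-1/2}e^{m\eps^3/20}$.
\end{lem}

\begin{proof}
Let $X$ be the difference of independent Poisson variables with means $T/(1-e^{-\eps})$ and $Te^{-\eps}/(1-e^{-\eps})$. It has mean $T$ and variance $V=T\coth(\eps/2)$. For every $\eps>0$, the Hille--Hardy formula \cite[Section 5.1]{Sz} gives
\begin{equation}\label{HH}
(1-e^{-\eps})\sum_{j\ge0}e^{-\eps j}\psi^x_j(T)^2=e^{\eps x/2-V}I_x\Big(\frac{T}{\sinh(\eps/2)}\Big)=\Pb(X=x).
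\end{equation}
For $0\le\theta\le1/2$ let $\Pb_\theta$ be the law tilted by $e^{-\theta X}$. Then
\[
\Pb(X=x)=e^{g(\theta)}\Pb_\theta(X=x),\qquad g(\theta)=\theta x+V(\cosh\theta-1)-T\sinh\theta.
\]
Under $\Pb_\theta$, $X$ is again a difference of Poisson variables, with variance of order $T/\eps$. Hence $\Pb_\theta(X=x)\le C\sqrt{\eps/T}$. For $\theta=(T-x)_+/V\le\eps/2$ we get
\[
g(\theta)\le-\frac{(T-x)_+^2}{2V}(1-\theta^2)=-2m\tanh(\eps/2)(1-\theta^2)\le-m\eps+m\eps^3.
\]
This proves the upper bound.

For the lower bound, choose $\theta\ge0$ so that the tilted mean $T\cosh\theta-V\sinh\theta$ equals $x$. Since $x\ge0$, we have $\theta\le\eps/2$. The local central limit theorem gives $\Pb_\theta(X=x)\ge c\sqrt{\eps/T}$. Moreover $V\theta\le T-x+T\theta^2\le T-x+V\theta/2$, so $\theta\le\eps(T-x)/T$ and $T\theta^3\le m\eps^3/50$. Therefore
\[
g(\theta)\ge-\theta(T-x)+\tfrac12V\theta^2-T\theta^3\ge-2m\tanh(\eps/2)-m\eps^3/50.
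\]
Now use $\eps-2\tanh(\eps/2)\ge\eps^3/14$.
\end{proof}

\begin{prop}\label{local}
For $s\ge1$ and integers $x\ge T/2$ and $n$,
\begin{align}
\Pb(N_s(x)\ge n)&\le Ce^{-c(n-m)_+/\sigma},\label{tail}\\
\Pb(N_s(x)=n,\ N_s(x+1)=n-1)&\le C\sqrt{\sigma/s}\;e^{-c|n-m|/\sigma}.\label{loc}
\end{align}
\end{prop}

\begin{proof}
Define
\[
\varphi(j)=\prod_{i\ge0}\frac1{1+\tau^{j+i}},\qquad f(j)=\frac{\tau^{j-n}}{1+\tau^{j-n}},\qquad Q_x=\sqrt f\,\mathsf K_x\sqrt f.
\]
The function $\varphi$ is positive and strictly increasing. The operator $Q_x$ is nonnegative, of trace class, and has norm less than one. Theorem \ref{BO} with $\zeta=\tau^{-n}$ says that
\begin{equation}\label{det}
\E\,\varphi(N_s(x)-n)=\det(1-Q_x).
\end{equation}

\emph{Step 1: the trace.} We claim that
\begin{equation}\label{trace}
\Tr Q_x\ge\tfrac12\sum_{0\le j\le n}\mathsf K_x(j,j)\ge c_0(n-m)_+/\sigma-C.
\end{equation}
In the basis $(\psi^x_j)$, multiplication by $w$ is the Jacobi matrix $J$ with $J_{ii}=2i+x+1$ and $J_{i-1,i}=\alpha_i=\sqrt{i(i+x)}$. The kernel $\mathsf K_x$ is its spectral projection on $(T,\infty)$. Let $\chi(i)=2i+x+2\alpha_i$, for real $i\ge0$. Both $\alpha$ and $\chi$ are increasing and concave. Also $\chi'=2+2\alpha'=\chi/\alpha$, so that $\alpha_i\le i\chi'(i)$, and $\chi(m)\ge T$. We have
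\[
(J\xi)_i=\alpha_i(\xi_{i+1}-2\xi_i+\xi_{i-1})+(\alpha_{i+1}-\alpha_i)\xi_{i+1}+(\chi(i)+1)\xi_i.
\]
For integers $j>m$ and $\ell\ge2$, take $\xi_i=\sin^2(\pi(i-j)/\ell)\one_{\{j\le i\le j+\ell\}}$. Its second differences are $O(\ell^{-2})$. By concavity, with an absolute constant $C_0\ge1$,
\[
\|(J-\chi(j))\xi\|\le C_0\chi'(j)(j\ell^{-2}+\ell)\|\xi\|,\qquad\chi(j)-T\ge\chi'(j)(j-m).
\]
Choose $\ell=\lceil2\sqrt{C_0}\,\sigma\rceil$, so that $j\ell^{-2}\le\sigma+(j-m)/(4C_0)$. For $j\ge m+C\sigma$ we obtain $\|(J-\chi(j))\xi\|\le\frac12(\chi(j)-T)\|\xi\|$. Chebyshev's inequality then gives $\langle\xi,\mathsf K_x\xi\rangle\ge\frac34\|\xi\|^2$. So the trace of $\mathsf K_x$ over the block $(j,j+\ell)$ is at least $3/4$. Summing over disjoint blocks proves \eqref{trace}.

Since $\det(1-Q_x)\le e^{-\Tr Q_x}$, the bound \eqref{tail} follows from \eqref{det}.

\emph{Step 2: changing $x$.} The derivative formulas for Laguerre polynomials give
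\[
\frac{\dx}{\dx w}\big[\sqrt w\,\psi^{x+1}_i\psi^x_j\big]=e_i\psi^x_i\psi^x_j-e_j\psi^{x+1}_i\psi^{x+1}_j,\qquad e_i=\sqrt{i+x+1}.
\]
Integrating over $(T,\infty)$ shows that $e_i^{-1}Q_{x+1}(i,j)e_j=Q_x(i,j)+u_iv_j$, where
\[
u_i=\sqrt{Tf(i)}\,\psi^{x+1}_i(T)/e_i,\qquad v_j=\sqrt{f(j)}\,\psi^x_j(T).
\]
Diagonal conjugation preserves principal minors, and hence Fredholm determinants. Therefore
\begin{align*}
\det(1-Q_x)-\det(1-Q_{x+1})&=\det(1-Q_x)\langle v,(1-Q_x)^{-1}u\rangle\\
&\le e^{1-\Tr Q_x}\|u\|\|v\|.
\end{align*}
By \eqref{det}, the left side is at least $\varphi(0)-\varphi(-1)$ times the probability in \eqref{loc}.

Let $\eps=c_1/\sigma$ with $c_1=\min\{1/2,c_0/2,\log(1/\tau)\}$. Then $f(j)\le e^{-\eps(j-n)}$. As $T/e_i^2\le2$, Lemma \ref{laplace} gives $\|u\|\|v\|\le C\sqrt{\sigma/s}\,e^{\eps(n-m)}$. Together with \eqref{trace}, this proves \eqref{loc}.
\end{proof}

The next estimate is needed only for \eqref{lower}. Put $\varphi'(j)=\varphi(j+1)-\varphi(j)=\tau^j\varphi(j)$. Let $U_s(x)$ indicate that step ASEP has a particle at $x-1$ and a hole at $x$ at time $s$, and set
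\[
G_s(x,n)=\E\big[U_s(x)\varphi'(N_s(x)-n)\big].
\]

\begin{prop}\label{locallow}
There is $C_2\ge10$ such that $G_s(x,n)\ge c\sqrt{\sigma/s}$ whenever $s$ is large, $\frac{199}{200}T\le x\le T+\sqrt s$ and $m-3C_2\sigma\le n\le m-C_2\sigma$.
\end{prop}

\begin{proof}
We keep the notation of the last proof. Since $\partial_TQ_x=-vv^{\top}$, differentiating \eqref{det} yields
\[
pG_s(x,n)\ge\partial_s\E\,\varphi(N_s(x)-n)\ge\gamma\|v\|^2\det(1-Q_x).
\]
It suffices to show that $\det(1-Q_x)\ge c$ and $\|v\|^2\ge c\sqrt{\sigma/s}$.

Suppose that $m\ge1$, and let $\eps=c_1/\sigma$. For $w\ge T$, convexity gives $(w-x)^2/(4w)\ge m+\frac12\sqrt{m/T}\,(w-T)$. Applying Lemma \ref{laplace} with $w$ in place of $T$, we get
\[
\Tr Q_x=\int_T^\infty\sum_jf(j)\psi^x_j(w)^2\,\dx w\le C\eps^{-3/2}m^{-1/2}e^{\eps(n-m)}\le Ce^{-c_1C_2}.
\]
Fix $C_2\ge10$ so that this is at most $1/2$. Then $\det(1-Q_x)\ge1/2$.

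Next let $\eps=C_3/\sigma$ with $C_3\ge1$, and suppose that $m\ge(2C_3)^3$. Put $n_-=m-3C_2\sigma$. The terms with $j>n_-$ contribute at most $e^{3C_2C_3}\Lambda(1/\sigma)$ to $\Lambda(\eps)$. By Lemma \ref{laplace},
\[
\Lambda(1/\sigma)\le C\sqrt{\sigma/T},\qquad\Lambda(\eps)\ge c\sqrt{\sigma/(C_3T)}\,e^{C_3^3/40}.
\]
We fix $C_3$ so large that these terms contribute at most $\Lambda(\eps)/2$. The Cauchy--Schwarz inequality then gives
\[
2\|v\|^2\ge\sum_{j\le n_-}\psi^x_j(T)^2\ge\frac{\Lambda(\eps)^2}{4\Lambda(2\eps)}\ge c\sqrt{\sigma/s}.
\]

Finally, if $m<(2C_3)^3$, then $n$ and $\sigma$ are bounded and $|x-T|\le C\sqrt s$. By \eqref{det}, $\det(1-Q_x)\ge\varphi(-n)\ge c$. Also $f(j)\ge c\tau^j$, so \eqref{HH} with $e^{-\eps}=\tau$ gives $\|v\|^2\ge c\,\Pb(S_s=x)\ge c/\sqrt s$.
\end{proof}

The last lemma of this section shows that the front of the fan is dilute.

\begin{lem}\label{dom}
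Let $1\le s\le t$ and $t^{-1/3}\le\nu\le1$. Step ASEP at time $s$ can be coupled with i.i.d.\ Bernoulli$(\nu)$ variables which dominate it on $[\gamma t(1-\nu/4),\infty)$, except with probability $Ce^{-ct^{2/9}}$.
\end{lem}

\begin{proof}
Run the step ASEP $\eta$ and a stationary ASEP $\xi$ of density $\nu$ in the basic coupling. Initially all sites with $\eta>\xi$ lie to the left of all sites with $\eta<\xi$. This persists, because discrepancies are never created and opposite ones annihilate rather than cross \cite{Lig}. So it suffices that $\xi_s$ has more particles than $\eta_s$ in $[\gamma t(1-\nu/2),\gamma t(1-\nu/4)]$.

The count for $\xi_s$ exceeds $\gamma\nu^2t/8$ except with probability $Ce^{-c\nu^2t}$. On this interval $m_s\le\gamma\nu^2t/16$. By \eqref{tail}, the count for $\eta_s$ is therefore below $\gamma\nu^2t/8$ except with probability $C\exp(-c(\nu^2t)^{2/3})$.
\end{proof}

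\section{Asymptotic independence in total variation}
In this section $\rho$ is smaller than a suitable constant, so that $t\ge\rho^{-2}$ is large. We put $\nu=\rho^{2/3}$. Since $L\ge\gamma t(1-\rho)$, Lemma \ref{dom} applies to the particles of $A$ and to the holes of $B$ in $[-\gamma\nu t/10,\gamma\nu t/10]$.

Given $r\in[0,t]$ and $z\in\Z$, run $A$ and $B$ with independent clocks up to time $s=t-r$, and with common clocks afterwards. Let $\lambda$ be independent of all clocks. Put
\[
k=h^A_s(z)-h^B_s(z),\qquad
\kappa=\begin{cases}p&\text{if both $h^A_s,h^B_s$ can be raised at $z$},\\ q&\text{if both can be lowered at $z$},\\0&\text{otherwise}.\end{cases}
\]
When $\kappa>0$, let $a_0\le a_0^+$ be the function $h^A_s$ and the result of this move, in increasing order. Define $b_0\le b^+_0$ from $h^B_s$ in the same way. Evolve all four functions with the common clocks for the remaining time $r$. For a function $\Phi$ of height functions set
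\[
\square\Phi=\Phi(a_r^+\wl b_r^+)-\Phi(a_r^+\wl b_r)-\Phi(a_r\wl b_r^+)+\Phi(a_r\wl b_r).
\]
For random variables $X=X(r,z)$ we write $[X]=\int_0^t\sum_z\E(\kappa X)\,\dx r$. A subscript on the bracket restricts the range of $(r,z)$.

For bounded $\Phi$, and with $h^A,h^B$ in the basic coupling on the left side,
\begin{equation}\label{duhamel}
\E\,\Phi(h_t^A\wl h_t^B)-\E\,\Phi(\hat h_t)=[\square\Phi].
\end{equation}
To see this, let $P^{\rm b},P^{\rm i}$ be the semigroups of the pair under common and independent clocks, with generators $\mathcal L^{\rm b},\mathcal L^{\rm i}$. Both chains have a countable state space, and their total jump rate grows at most linearly in the number of jumps made. So Duhamel's formula
\[
P_t^{\rm b}-P_t^{\rm i}=\int_0^tP^{\rm i}_{t-r}(\mathcal L^{\rm b}-\mathcal L^{\rm i})P^{\rm b}_r\,\dx r
\]
applies to bounded functions. The operator $\mathcal L^{\rm b}-\mathcal L^{\rm i}$ is the sum over $z$ of $\kappa$ times the mixed second difference under the two moves at $z$. This gives \eqref{duhamel}.

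By monotonicity, $a_r^+=a_r+\one_{I^A}$ and $b_r^+=b_r+\one_{I^B}$ for some sets $I^A,I^B$. Let $\mathcal E$ be the event that $\kappa>0$ and there are $y\in I^A$ and $y'\in I^B$ with
\[
a_r(y)-b_r(y)\le|\lambda|,\qquad a_r(y')-b_r(y')\ge-|\lambda|.
\]
If there is no such $y$, replacing $a_r$ by $a_r^+$ changes neither $a_r\wl b_r$ nor $a_r\wl b_r^+$. The same holds for $y'$ with the roles of $a$ and $b$ exchanged. Hence, for every $\Phi$,
\begin{equation}\label{vanish}
\square\Phi=0\quad\text{outside }\mathcal E.
\end{equation}

Let $Y_0$ be the number of rings at $z$ during $[s,t]$. Let $Y_\pm$ be the largest $j$ such that clocks at $z\pm1,\dots,z\pm j$ ring in this order during $[s,t]$. These are independent Poisson variables of mean $r$. Put $Y=Y_-+Y_0+Y_+$ and $W=Y+|\lambda|$. The sets $I^A,I^B$ lie in $[z-Y_-,z+Y_+]$. The function $a_r-b_r$ is $1$-Lipschitz, and its value at $z$ is within $Y_0$ of $k$. So
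\begin{equation}\label{kW}
|k|\le W\quad\text{on }\mathcal E.
\end{equation}

In a dilute environment $I^A$ travels to the right and $I^B$ to the left. This makes $\mathcal E$ unlikely for large $r$.

\begin{lem}\label{separate}
There is $\delta>0$ with the following property. Let $D^A$ (resp.\ $D^B$) be the event that at time $s$ more than $\delta r$ particles of $A$ (resp.\ holes of $B$) lie within distance $5r$ of $z$. Then
\[
\Pb(\mathcal E\mid h_s^A,h_s^B)\le Ce^{-cr}+\one_{D^A}+\one_{D^B}.
\]
\end{lem}

\begin{proof}
We may assume that $r\ge1$. Condition on a state with $\kappa>0$ outside $D^A\cup D^B$. Let $\mathcal F$ be the event that $Y_\pm\le2r$, and that no particle of $a_0$ or hole of $b_0$ at distance more than $5r$ from $z$ comes within distance $3r$. The nearest such particles and holes jump at rate at most one, so $\Pb(\mathcal F^c)\le Ce^{-cr}$. On $\mathcal F$, for $|y-z|\le2r$,
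\begin{equation}\label{flat}
|a_r(y)-a_0(z)|\le\delta r,\qquad|b_r(y)+y-b_0(z)-z|\le\delta r.
\end{equation}
Subtracting the identities \eqref{CH} for $a$ and $a^+$ gives
\[
\E\big[\tau^{a_r(y)-a_0(z)}\one_{\{y\in I^A\}}\big]=\Pb(S_r=y-z).
\]
Hence the probability that $\mathcal F$ holds and $I^A$ meets $(-\infty,z+\gamma r/2]$ is at most $\tau^{-\delta r}\Pb(S_r\le\gamma r/2)$. This is at most $e^{-cr}$ if $\delta\le\gamma/8$ is small enough. By particle--hole symmetry, the same bound holds for $I^B$ and $[z-\gamma r/2,\infty)$.

On the rest of $\mathcal F$, \eqref{flat} shows that $(a_r-b_r)(y)-(a_r-b_r)(y')\ge\gamma r/2$ for all $y\in I^A$ and $y'\in I^B$. Then $\mathcal E$ requires $|\lambda|\ge\gamma r/4$, which has probability at most $Ce^{-cr}$.
\end{proof}

If $|z|+r\le\gamma\nu t/50$ and $r\ge3/\delta$, Lemma \ref{dom} gives
\begin{equation}\label{dense}
\Pb(D^A),\ \Pb(D^B)\le2^{10r+1}\nu^{\delta r}+Ce^{-ct^{2/9}}\le2\rho e^{-r}+Ce^{-ct^{2/9}}.
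\end{equation}

We call $\mathcal C=\{(r,z):r\le t^{1/5},\ |z|\le\rho t\}$ the core. The next lemma lets us sum over the position of the shock at no cost.

\begin{lem}\label{palm}
Let $r\le t^{1/5}$ and $j\in\Z$. For $|z|\le\rho t$ let $\xi_z\in[0,1]$ be a function of $h^A_s$. Then
\[
\sum_{|z|\le\rho t}\E\big(\kappa\,\xi_z\one_{\{k=j\}}\big)\le C\rho^{3/2}\min\big\{\rho,\ \max_z\E\,\xi_z\big\}^{1/2}.
\]
The same holds for functions of $h^B_s$.
\end{lem}

\begin{proof}
Put $\bar\sigma=(\rho^2t)^{1/3}\ge1$, $m^A=m_s(L+z)$ and $m^B=m_s(L+1-z)-z$. For $|x-L|\le\rho t+1$ we have $\sigma_s(x)\le C\bar\sigma$, and $\sqrt{\bar\sigma/t}=\rho/\bar\sigma$. Let $\phi^A$ indicate that $h^A_s$ can move at $z$. This requires a particle at $z-1$ or $z$, so \eqref{sym} and \eqref{loc} give, for some $c_2>0$,
\begin{equation}\label{phi}
\Pb(\phi^A=1,\ h^A_s(z)=n)\le C\rho\bar\sigma^{-1}e^{-4c_2|n-m^A|/\bar\sigma}.
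\end{equation}
The same bound holds for $B$, with $m^B$. Since $h^A_s$ and $h_s^B$ are independent, conditioning on $h^A_s$ and using the triangle inequality in the exponent yields
\[
\E\big(\kappa\,\xi_z\one_{\{k=j\}}\big)\le C\rho\bar\sigma^{-1}e^{-c_2|m^A-m^B-j|/\bar\sigma}\,\E\big[\phi^A\xi_z\,e^{c_2|h^A_s(z)-m^A|/\bar\sigma}\big].
\]
By Cauchy--Schwarz and \eqref{phi}, the last expectation is at most $C\rho^{1/2}\min\{\rho,\E\,\xi_z\}^{1/2}$. Finally, $m^A-m^B$ increases by at least $1/2$ when $z$ increases by one. So the factors $e^{-c_2|m^A-m^B-j|/\bar\sigma}$ sum to at most $C\bar\sigma$.
\end{proof}

\begin{prop}\label{indep}
There is $\theta>0$ such that
\[
\big[\one_{\mathcal E}e^{\theta(r+W)}\big]_{\mathcal C}\le C\rho^2,\qquad[\one_{\mathcal E}]_{\mathcal C^c}\le Ce^{-ct^{1/5}}.
\]
\end{prop}

\begin{proof}
For small $\theta$ we have $\E e^{4\theta W}\le Ce^{C\theta r}$. By \eqref{kW}, Cauchy--Schwarz and Lemma \ref{separate},
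\[
\E\big(\one_{\mathcal E}e^{\theta W}\mid h^A_s,h^B_s\big)\le Ce^{-\theta|k|+C\theta r}\big(e^{-cr}+\one_{D^A}+\one_{D^B}\big).
\]
In the core, \eqref{dense} gives $\min\{\rho,\Pb(D^A)\}\le C\rho e^{-r}$, and likewise for $D^B$. We apply Lemma \ref{palm} with $\xi_z=1$, $\one_{D^A}$ and $\one_{D^B}$, and sum over $j$. The first bracket is then at most $C\theta^{-1}\rho^2\int_0^\infty e^{C\theta r-cr}\dx r$. Fixing $\theta$ small proves the first claim.

We split $\mathcal C^c$ into three parts. Suppose first that $|z|+r>\gamma\nu t/50$. If $\kappa>0$, then $\{z-1,z\}$ contains a particle of $A$ and a hole of $B$. We use $A$ for $z\ge0$ and $B$ for $z<0$. By \eqref{sym}, \eqref{front} and a Chernoff bound,
\begin{align*}
\Pb(\kappa>0)&\le C\,\Pb(S_s>L+|z|-1)\\
&\le C\,\Pb\big(S_s-\gamma s>\gamma(|z|+r)/2\big)\le Ce^{-c\nu(|z|+r)}.
\end{align*}
As $\nu^2t\ge t^{1/3}$, this part contributes at most $Ce^{-ct^{1/3}}$.

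The remaining $(r,z)$ form a set of measure $O(t^2)$, so it suffices to show that $\Pb(\mathcal E)\le Ce^{-ct^{1/5}}$ there. For $r>t^{1/5}$ this follows from Lemma \ref{separate} and \eqref{dense}.

Finally let $r\le t^{1/5}$ and $\rho t<|z|\le\gamma\nu t/50$. Then $m_s(L+z)$ and $m_s(L+1-z)$ are at most $z^2/(\gamma t)\le|z|/4$. By \eqref{tail}, the nonnegative variables $h^A_s(z)$ and $h^B_s(z)+z$ are both at most $|z|/2$, except with probability $Ce^{-ct^{1/3}}$. In that case $|k|\ge|z|/2\ge\sqrt t/2$. By \eqref{kW}, $\mathcal E$ then requires $W\ge\sqrt t/2$, which has probability at most $Ce^{-c\sqrt t}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of \eqref{upper}]
By enlarging $C$, we may assume that $\rho$ is as small as Section 3 requires. For $0\le\Phi\le1$, \eqref{vanish} gives $|\square\Phi|\le2\cdot\one_{\mathcal E}$. By \eqref{duhamel} and Proposition \ref{indep},
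\[
\dTV(h^A_t\wl h^B_t,\hat h_t)\le C\rho^2+Ce^{-ct^{1/5}}.
\]
Since $L\ge\gamma t/2$ and $\rho^2\ge1/t$, Proposition \ref{glue} completes the proof.
\end{proof}

For the lower bound we need a bounded test function for which the terms of \eqref{duhamel} do not cancel. The area under the height function produces terms of one sign, but it is unbounded. We therefore count inversions near the shock instead.

\begin{proof}[Proof of \eqref{lower}]
Let $K$ be a large multiple of $20$, and let $\rho$ be small depending on $K$. The constants $c,C$ do not depend on $K$. For a height function $h$ with configuration $\eta$, let $Z$ be the leftmost maximiser of $h(y)+y/2$ over $|y|\le2\rho t$. Put
\[
\Phi(h)=-\#\{(y,y'):Z-K\le y<y'<Z+K,\ \eta(y)=1,\ \eta(y')=0\}.
\]
This takes values in $[-K^2,0]$. By \eqref{duhamel} and Proposition \ref{glue}, it is enough to show that $[\square\Phi]\ge c\rho^2$ for one value of $K$.

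\emph{Step 1: isolated meetings.} Let $(r,z)\in\mathcal C$, and let $h^A_t,h^B_t$ be the two systems at time $t$, without the extra move at $z$. Let $\mathcal G^A$ be the event that, for every $\ell\le3\rho t$, $h^A_t$ has at most $1+\ell/(4K)$ particles within distance $\ell$ of $z$. Define $\mathcal G^B$ using the holes of $h^B_t$, and put $\mathcal G=\mathcal G^A\cap\mathcal G^B$. By Lemma \ref{dom},
\[
1-\Pb(\mathcal G^A)\le\sum_{j\ge1}\binom{8Kj+1}{j+1}\nu^{j+1}+Ce^{-ct^{2/9}}\le CK^2\nu^2.
\]
The conditional probability of $\mathcal G^A$ given $(h^A_s,h^B_s)$ depends only on $h^A_s$. The analogous statements hold for $B$. Hence Lemma \ref{palm} gives, for every $j$,
\begin{equation}\label{bad}
\sum_{|z|\le\rho t}\E\big(\kappa\one_{\{k=j\}}\one_{\mathcal G^c}\big)\le CK\rho^{13/6}.
\end{equation}

\emph{Step 2: reduction to the area.} Let $\Sigma(h)=\sum_{|y-z|\le K/4}h(y)$. We claim that $\square\Phi=\square\Sigma$ on $\mathcal E\cap\mathcal G\cap\{W\le K/20\}$.

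On this event, the particle of $A$ that was in $\{z-1,z\}$ at time $s$ is within $K/10$ of $z$ at time $t$. It is the only particle of $A$ within distance $3K$. The same is true of the hole of $B$. Using \eqref{kW}, we see that $h^A_t(y)-h^B_t(y)$ differs from $y-z$ by at most $K/10+2$ when $|y-z|\le3K$.

Since $|\lambda|\le K/20$, all four functions in $\square\Phi$ therefore equal $h^A_t$ on $[z-3K,z-K/4]$, where it is constant. They all equal $h^B_t$ on $[z+K/4,z+3K]$, where it has slope $-1$. At $y=z-\ell$ with $3K\le\ell\le3\rho t$, they are at most
\[
h^A_t(y)\le h^A_t(z-K/4)+1+\frac{\ell}{4K}<h^A_t(z-K/4)+\frac{\ell-K/4}2.
\]
A symmetric bound holds on the right. So $|Z-z|\le K/4$ for all four functions, and $-\Phi$ counts exactly the inversions inside $[z-K/4,z+K/4)$. The four functions agree at $z\pm K/4$, and raising one height in between removes one inversion. This proves the claim.

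By \eqref{vanish}, it follows that in the core $\square\Phi=\one_{\mathcal G}\one_{\{Y\le K/20\}}\square\Sigma$, except on $\mathcal E\cap(\mathcal G^c\cup\{W>K/20\})$. Both sides are bounded by $CK^2$. We estimate the exceptional event by Proposition \ref{indep} where $r+W>K/20$, and by \eqref{kW} and \eqref{bad} where $r+W\le K/20$. Including the contribution of $\mathcal C^c$, we get
\begin{equation}\label{reduce}
[\square\Phi]\ge\big[\one_{\mathcal G}\one_{\{Y\le K/20\}}\square\Sigma\big]_{\mathcal C}-CK^2e^{-cK}\rho^2-CK^5\rho^{13/6}.
\end{equation}

\emph{Step 3: positivity.} Put $\beta(j)=\E\,\omega_\lambda(j)-\E\,\omega_\lambda(j-1)$, so that $\sum_j\beta(j)=1$. By reversibility,
\[
\beta(j)=(1-\tau)\Pb\big(\omega_\lambda(j-1)=0,\ \omega_\lambda(j)=1\big)\ge c\tau^{|j|}.
\]
The inequality comes from the partition consisting of one row or one column of length $|j|$.

On $\{Y\le K/20\}$, \eqref{wedge} shows that the average of $\square\Sigma$ over $\lambda$ is $\sum_{y\in I^A\cap I^B}\beta(a_r(y)-b_r(y))$. This is nonnegative, and it equals $\beta(k)$ if $Y=0$. We keep only $r\le1$ and $Y=0$, and use \eqref{bad} again:
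\begin{equation}\label{positive}
\big[\one_{\mathcal G}\one_{\{Y\le K/20\}}\square\Sigma\big]_{\mathcal C}\ge c\int_0^1\sum_{|z|\le\rho t}\E\big(\kappa\tau^{|k|}\big)\dx r-CK\rho^{13/6}.
\end{equation}

\emph{Step 4: meetings do occur.} We have $\varphi'(j)\le\tau^j$ and $\sum_{j\in\Z}\tau^j\varphi'(j)<\infty$. Hence $\sum_n\varphi'(a-n)\varphi'(b-n)\le C\tau^{|a-b|}$ for all $a,b$. By independence and \eqref{sym},
\[
\E\big(\kappa\tau^{|k|}\big)\ge c\sum_{n\in\Z}G_s(L+z,n)\,G_s(L+1-z,n+z).
\]
Let $r\le1$, $m_0=m_s(L)$ and $\sigma_0=\sigma_s(L)$. Then $c\rho^2t\le\sigma_0^3\le C\rho^2t$. Consider the pairs $(z,n)$ with
\[
|z|\le\sigma_0,\qquad|n-m_0+2C_2\sigma_0|\le\sigma_0.
\]
There are at least $\sigma_0^2$ of them. For $x=L+z$ and $x=L+1-z$ we have $|m_s(x)-m_0|\le C\rho\sigma_0\le\sigma_0/10$, and so $0.9\le\sigma_s(x)/\sigma_0\le1.1$. Because $\rho$ is small and $L\le\gamma t$, we also have $\frac{199}{200}T\le x\le T+\sqrt s$. Thus Proposition \ref{locallow} applies to both factors, and
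\[
\sum_{|z|\le\rho t}\E\big(\kappa\tau^{|k|}\big)\ge c\,\sigma_0^2\cdot\frac{\sigma_0}{t}\ge c\rho^2.
\]
With \eqref{reduce} and \eqref{positive}, this gives
\[
[\square\Phi]\ge\big(c-CK^2e^{-cK}-CK^5\rho^{1/6}\big)\rho^2.
\]
We choose first $K$ large and then $\rho_0$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tagged}]
The event $\{x_M(t)\ge-R\}$ equals $\{h_t(-R)\ge M\}$. By \eqref{wedge}, $a\wl b\ge M$ holds if and only if $a\ge M$ and $\lambda_{a-M+1}\le b-M$. With \eqref{sym}, this shows that \eqref{finite} equals $\Pb(\hat h_t(-R)\ge M)$. The first claim now follows from \eqref{upper}.

Let $L=\lfloor\gamma(t-u\sqrt t)\rfloor$. By \eqref{loc}, a site at bounded distance from $L$ is occupied in step ASEP with probability $O(t^{-1/2})$. So \eqref{TW} gives $\Pb(N_t(L+j)\ge n)\to F_{n,p}(u)$ for fixed $j$ and $n$. The variables $N_t(L+j)$ are tight by \eqref{tail}. Hence \eqref{finite} converges to \eqref{limit}, and $F_{n,p}(u)$ decreases to $0$ as $n\to\infty$.

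If $F_{M-R,p}(u)>0$, then $\sum_k\pi_i(k)F_{M-R+k,p}(u)<F_{M-R,p}(u)$ for every $i$, because all $\pi_i(k)$ are positive. If also $F_{M,p}(u)>0$, summing over $i$ shows that \eqref{limit} is strictly less than $F_{M,p}(u)F_{M-R,p}(u)$.
\end{proof}

\begin{thebibliography}{FKS91}
\bibitem[BS10]{BS} M. Bal\'azs and T. Sepp\"al\"ainen, \emph{Order of current variance and diffusivity in the asymmetric simple exclusion process}, Ann. of Math. 171 (2010).
\bibitem[BB24]{BB} A. Borodin and A. Bufetov, \emph{ASEP via Mallows coloring}, arXiv:2408.16585.
\bibitem[BO17]{BO} A. Borodin and G. Olshanski, \emph{The ASEP and determinantal point processes}, Comm. Math. Phys. 353 (2017).
\bibitem[BF22]{BF} A. Bufetov and P. L. Ferrari, \emph{Shock fluctuations in TASEP under a variety of time scalings}, Ann. Appl. Probab. 32 (2022).
\bibitem[FF94]{FF} P. A. Ferrari and L. R. G. Fontes, \emph{Shock fluctuations in the asymmetric simple exclusion process}, Probab. Theory Related Fields 99 (1994).
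\bibitem[FKS91]{FKS} P. A. Ferrari, C. Kipnis and E. Saada, \emph{Microscopic structure of travelling waves in the asymmetric simple exclusion process}, Ann. Probab. 19 (1991).
\bibitem[FN15]{FN} P. L. Ferrari and P. Nejjar, \emph{Anomalous shock fluctuations in TASEP and last passage percolation models}, Probab. Theory Related Fields 161 (2015).
\bibitem[G88]{G} J. G\"artner, \emph{Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes}, Stochastic Process. Appl. 27 (1988).
\bibitem[LL19]{LL} C. Labb\'e and H. Lacoin, \emph{Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling}, Ann. Probab. 47 (2019).
\bibitem[L76]{Lig} T. M. Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. 4 (1976).
\bibitem[N18]{N1} P. Nejjar, \emph{Cutoff and discrete product structure in ASEP}, arXiv:1812.11939.
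\bibitem[N20]{N3} P. Nejjar, \emph{KPZ statistics of second class particles in ASEP via mixing}, Comm. Math. Phys. 378 (2020).
\bibitem[N21a]{N2} P. Nejjar, \emph{$\mathrm{GUE}\times\mathrm{GUE}$ limit law at hard shocks in ASEP}, Ann. Appl. Probab. 31 (2021).
\bibitem[N21b]{N4} P. Nejjar, \emph{Dynamical phase transition of ASEP in the KPZ regime}, Electron. J. Probab. 26 (2021).
\bibitem[S75]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem[TW09]{TW} C. A. Tracy and H. Widom, \emph{Asymptotics in ASEP with step initial condition}, Comm. Math. Phys. 290 (2009).
\end{thebibliography}
\end{document}
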